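\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\vx}{\bm x}
\newcommand{\vy}{\bm y}
\newcommand{\vn}{\bm n}
\newcommand{\vg}{\bm g}
\newcommand{\vp}{\bm p}
\newcommand{\ftrl}{\texttt{FTRL}}
\newcommand{\gap}{\mathsf{KKTGap}}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\argmax}{argmax}

\title{Follow the Regularized Leader Can Fail to Converge\\ in Finite Potential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anagnostides, Panageas, Patris, and Sandholm recently showed that follow the regularized leader (FTRL) can keep a constant Karush-Kuhn-Tucker (KKT) gap forever on a smooth, non-analytic objective. Their construction does not reach finite potential games. We show that FTRL can fail there too. There is a three-player identical-interest game with $18$ actions per player in which FTRL, suitably initialized, never comes near a Nash equilibrium, in continuous or in discrete time. The regularizer is strongly convex, permutation invariant, smooth on the relative interior of every face, and as close as we wish, uniformly, to the negative entropy or to the Euclidean regularizer. Three players are necessary: for every regularizer, the KKT gap of FTRL vanishes on every quadratic objective over a polytope. On general convex sets even degree two is enough for failure. We give an explicit quadratic objective on a semialgebraic convex set in $\R^6$ for which Euclidean FTRL has KKT gap at least $1$ at all times, from an open set of initializations.
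\end{abstract}

\section{Introduction}

\emph{Follow the regularized leader} ($\ftrl$) plays a regularized best response to the sum of the gradients observed so far. It is a standard way to achieve no regret, and it includes multiplicative weights update as the case of entropic regularization. When all gradients come from one objective and the learning rate is small, $\ftrl$ also increases that objective monotonically.

Monotonicity does not imply convergence to stationary points. \citet{APPSb} constructed a $C^\infty$ objective on a box of dimension $1026$ on which continuous-time $\ftrl$ with Euclidean regularization has a KKT gap bounded away from zero at all times. Their example starts from a gradient flow with no limit, so the objective cannot be analytic. They also proved that Euclidean $\ftrl$ converges for analytic objectives on polytopes, and hence in finite potential games.

Finite potential games are the main motivation for this line of work, and the regret guarantee of $\ftrl$ holds for every bounded, strongly convex regularizer. This leads to the following question.
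\begin{quote}\centering
\emph{Does $\ftrl$ approach the set of Nash equilibria in every finite potential game, whatever the regularizer?}
\end{quote}
We show that the answer is yes for two players and no for three.

\subsection{Our results}

By a \emph{regularizer} we mean a continuous, strongly convex function on the feasible set. Our main result brings nonconvergence to multilinear objectives on products of simplices.

\begin{theorem}\label{thm:main}
Let $R$ be either $\sum_k x_k\log x_k$ or $\frac12\|\vx\|^2$ on the simplex $\Delta\subset\R^{18}$. There are a symmetric three-player identical-interest game with $18$ actions per player and a constant $\gamma>0$ with the following property. For every $\varepsilon>0$ there are a regularizer $h$ on $\Delta$ and an initial score $\vy_0$ such that
\begin{enumerate}
\item[(i)] $h$ is $\frac12$-strongly convex, permutation invariant, and $C^\infty$ on the relative interior of every face, and $|h-R|\le\varepsilon$ on $\Delta$;
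\item[(ii)] if all players run continuous-time $\ftrl$ with $h$ from $\vy_0$, then at every time every player can gain at least $\gamma$ by deviating.
\end{enumerate}
The same holds in discrete time for every constant learning rate $\eta>0$, with $h$ and $\vy_0$ depending on $\eta$.
\end{theorem}

To start from the zero score, replace $h$ by $h-\langle\vy_0,\cdot\rangle$. This keeps smoothness and strong convexity, although not symmetry or closeness to $R$. The trajectory stays in the relative interior of $\Delta$, so it is also a trajectory of mirror descent with respect to $h$.

The number of players in Theorem~\ref{thm:main} is optimal.

\begin{theorem}\label{thm:two}
Let $\Phi$ be a polynomial of degree at most two on a polytope, and let $h$ be any regularizer. From every initial score, continuous-time $\ftrl$ satisfies $\gap(\vx(t))\to0$. If $h$ is H\"older continuous, then $\vx(t)$ converges to a single KKT point. Both statements also hold in discrete time for $\eta L\le\mu$, where $h$ is $\mu$-strongly convex and $\nabla\Phi$ is $L$-Lipschitz. In particular, $\ftrl$ approaches the set of Nash equilibria in every finite two-player potential game.
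\end{theorem}

Finally, we return to the setting of \citet[Theorem~1.1]{APPSb}, namely Euclidean regularization on a compact convex set. There the $C^\infty$ objective can be replaced by a quadratic one.

\begin{theorem}\label{thm:euclid}
There are a quadratic polynomial $\Phi$, a compact convex semialgebraic set $\cX\subset\R^6$, and an open set of initial scores containing $\bm0$ from which continuous-time $\ftrl$ with Euclidean regularization has $\gap(\vx(t))\ge1$ for all $t\ge0$.
\end{theorem}

For affine objectives the gap is $O(1/t)$. So the least degree at which $\ftrl$ can fail is exactly three on polytopes and exactly two on general convex sets.

\paragraph{Proof overview} For Theorem~\ref{thm:main} we choose the trajectory first and the regularizer afterwards. One coordinate $w$ oscillates periodically in $\log t$. Two actions have payoffs that are quadratic in $w$. At each time one of them is profitable, while the cumulative payoff of each is negative. This way of turning an oscillation into a persistent gap is due to \citet{APPSb}.

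The difficulty is to sustain the oscillation with a polynomial objective. It takes a force of order $1/t$, which we draw from two coordinates $z_1,z_2$ of size $t^{-1/2}$. These coordinates see negative gradients, and any bounded regularizer would make them decay too quickly. We therefore cancel their gradients most of the time by a term $\re\big((z_ja_j-b_j)\bar a_j\big)$, where $a_j$ and $b_j$ rotate rapidly. While $z_j$ is constant and $b_j=z_ja_j$, the pair $(a_j,b_j)$ moves in a plane and its gradient is orthogonal to that plane. Such a motion puts almost no demand on the regularizer, and rapid rotation keeps the cumulative gradient small. Four further coordinates, which we call \emph{clocks}, decay monotonically and supply enough strict convexity to absorb all errors. We then build the regularizer from a supremum of affine functions.

For Theorem~\ref{thm:two}, a polyhedral inequality shows that the objective is within $o(1/t)$ of its limit, which leaves too little room to oscillate in $\log t$. Theorem~\ref{thm:euclid} comes from a stable self-similar spiral.

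\subsection{Further related work}

\paragraph{Learning in potential games} \citet{KPT} analyzed multiplicative weights in congestion games, and \citet{LA} proved pointwise convergence of the replicator dynamics for quadratic potentials. \citet{APPSa} proved exponential lower bounds in two-player potential games for permutation-invariant regularizers, and pointed out that asymptotic convergence had not been established for general $\ftrl$. Theorem~\ref{thm:two} gives convergence in two-player games for small constant learning rates. The regularizer of Theorem~\ref{thm:main} is a penalty function in the sense of \citet{MS}.

\paragraph{Mirror descent near the boundary} Mirror descent can stall near non-stationary boundary points \citep{CLS}, and with entropic regularization it can have non-KKT accumulation points on smooth objectives \citep{DT}. On the positive side, \citet{CFS} proved that bounded mirror flows converge for definable objectives and a class of tame \emph{separable} kernels that includes the entropy. Theorem~\ref{thm:main} shows that this guarantee, like the Euclidean one of \citet{APPSb}, can be destroyed by a uniformly small change of the regularizer.

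\paragraph{Tailored regularizers} \citet{BP} used convex interpolation to build a Legendre function for which mirror descent has several accumulation points. \citet{LW} gave an explicit example on the simplex. Their objectives are linear, so the KKT gap still vanishes. We share with them the idea of fitting the regularizer to a trajectory. Our fitting step is the classical construction of a convex function from cyclically monotone data \citep{Rock}, followed by a smoothing in the spirit of \citet{Ghomi}.

\section{Preliminaries}

\subsection{KKT gap and potential games}

We maximize a polynomial $\Phi$ over a compact convex set $\cX$, and measure stationarity by
\[
\gap(\vx)\defeq\max_{\vx'\in\cX}\langle\nabla\Phi(\vx),\vx'-\vx\rangle .
\]
In a finite potential game, $\cX$ is a product of simplices and $\Phi$ is the multilinear extension of the potential. The KKT gap is then the sum of the players' best-response gains. In an \emph{identical-interest} game, every player's payoff is $\Phi$.

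Norms are Euclidean. We identify $\mathbb C$ with $\R^2$, so that $\langle a,b\rangle=\re(a\bar b)$. The symbols $O(\cdot)$, $\lesssim$, and $\asymp$ refer to all sufficiently large times.

\subsection{Follow the regularized leader}

For a $\mu$-strongly convex regularizer $h$, let $Q(\vy)\defeq\argmax_{\vx\in\cX}\{\langle\vy,\vx\rangle-h(\vx)\}$. We call $\vy$ the \emph{score}. Continuous-time $\ftrl$ from $\vy(0)=\vy_0$ is
\[
\vx(t)=Q(\vy(t)),\qquad \dot\vy(t)=\nabla\Phi(\vx(t)).
\]
In discrete time, $t$ ranges over multiples of $\eta$, and $\vy(t+\eta)=\vy(t)+\eta\nabla\Phi(\vx(t))$. Simultaneous $\ftrl$ in a potential game is the case where $h$ is the sum of the players' regularizers. Strong convexity gives the standard inequality
\begin{equation}\label{eq:mono}
\langle\vy-\vy',Q(\vy)-Q(\vy')\rangle\ge\mu\|Q(\vy)-Q(\vy')\|^2 .
\end{equation}
Hence $Q$ is Lipschitz, trajectories are unique, and $\frac{d}{dt}\Phi(\vx(t))\ge\mu\|\dot\vx(t)\|^2$ almost everywhere.

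\section{An oscillating curve in the simplex}\label{sec:curve}

In this section we define a cubic objective on $\Delta$ and the curve that $\ftrl$ will follow. The proofs of the lemmas are in Appendix~\ref{app:proofs}.

\subsection{The objective}

Let $\lambda\in(0,1)$ be a constant, to be fixed in Section~\ref{sec:main}. We use affine coordinates $(w,\xi_1,\dots,\xi_{16})$ on $\Delta$, given by
\[
x_1=\frac34+\frac w8-\frac\sigma2,\qquad x_2=\frac14-\frac w8-\frac\sigma2,\qquad x_{k+2}=\lambda^k\xi_k,\qquad\text{where }\sigma=\sum_{k}\lambda^k\xi_k .
\]
On $\Delta$ we have $|w|\le6$ and $\xi_k\ge0$. Gradients and scores are written in these coordinates, and $\langle\vn,\vx\rangle$ means $n_ww+\sum_kn_k\xi_k$. Up to a term independent of $\vx$, this is the usual inner product of $(x_1,\dots,x_{18})$ with
\begin{equation}\label{eq:score}
(4n_w,\,-4n_w,\,\lambda^{-1}n_1,\,\dots,\,\lambda^{-16}n_{16}).
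\end{equation}
Name the coordinates $(\xi_1,\dots,\xi_{16})=(\alpha_0,\dots,\alpha_4,\ d,\ z_1,z_2,\ \beta_0,\dots,\beta_4,\ c,\ p_1,p_2)$, and put
\[
a_j=\sum_{l=0}^4\alpha_le^{2\pi ijl/5},\qquad b_j=\sum_{l=0}^4\beta_le^{2\pi ijl/5}\qquad(j=0,1,2).
\]
The map $\alpha\mapsto(a_0,a_1,a_2)$ is a linear bijection from $\R^5$ to $\R\times\mathbb C^2$. By Fourier inversion, $|a_1|,|a_2|\le a_0/8$ implies $a_0/10\le\alpha_l\le3a_0/10$ for all $l$. The same holds for $\beta$. With $f_j(w)=2+(-1)^jw$ and $q_j(w)=\frac1{10}+(-1)^jw-w^2$, define the cubic polynomial
\begin{equation}\label{eq:Phi}
\Phi\defeq\sum_{j=1}^2\Big(-z_j^2f_j(w)+\langle z_ja_j-b_j,a_j\rangle+p_jq_j(w)\Big)-a_0c-b_0d .
\end{equation}

\subsection{The curve}

\paragraph{Holding intervals} For large integers $m$, let $t_m=m^{100}$ and $I_m=[t_m+m^{98},\,t_{m+1}-(m+1)^{98}]$. Near time $t$, these intervals have length $\asymp t^{0.99}$ and are separated by gaps of length $\asymp t^{0.98}$. Choose a smooth nondecreasing function $S$ with $S=t_m$ on $I_m$ and $\dot S=O(t^{0.01})$. Then $S(t)=t+O(t^{0.99})$. Choose also a smooth function $\chi$ with values in $[0,1]$ and $\dot\chi=O(t^{-0.98})$, such that $\chi=0$ outside $\bigcup_mI_m$ and $\chi=1$ outside $\bigcup_m[t_m-2m^{98},t_m+2m^{98}]$.

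\paragraph{Coordinates} Let $\delta=1/300$, and let $R_0(w)$ be the restriction of $R$ to the edge $\xi=0$. Set
\[
w(t)=\sin(5\log t),\qquad Y(t)=R_0'(w(t))+t^{-2\delta}.
\]
Since $\dot Y=O(1/t)$ and $\ddot Y=O(1/t^2)$, for a large constant $K$ the functions $Z_1=(K/t+\dot Y)^{1/2}$ and $Z_2=(K/t)^{1/2}$ are decreasing, with $Z_j\asymp t^{-1/2}$ and $\dot Z_j=O(t^{-3/2})$. For $j=1,2$, define
\begin{gather*}
z_j=Z_j(S(t)),\qquad a_j=\chi\sqrt{2z_jf_j(w)}\,\exp(it^{0.1}),\qquad b_j=z_ja_j,\qquad p_j=t^{-2},\\
a_0=K't^{-1/4},\qquad c=t^{-3/4-\delta},\qquad b_0=K't^{-3/4},\qquad d=t^{-1/4-\delta}.
\end{gather*}
The second line gives the clocks. The constant $K'$ is so large that $|a_j|\le a_0/8$ and $|b_j|\le b_0/8$. For large $t$ this defines a smooth curve $\vx(t)$ in the relative interior of $\Delta$, with
\begin{equation}\label{eq:speed}
\xi_k=O(t^{-1/4}),\qquad |\dot\xi_k|\lesssim t^{-0.9}\xi_k\lesssim t^{-1.15}.
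\end{equation}
The gradient $\vg(t)\defeq\nabla\Phi(\vx(t))$ has components
\begin{equation}\label{eq:grad}
\begin{gathered}
g_w=\dot Y(S(t))+\textstyle\sum_jp_jq_j'(w),\qquad g_{z_j}=-2z_jf_j(w)(1-\chi^2),\qquad g_{p_j}=q_j(w),\\
g_{a_j}=b_j,\quad g_{b_j}=-a_j\quad(j=1,2),\qquad g_{a_0}=-c,\quad g_c=-a_0,\quad g_{b_0}=-d,\quad g_d=-b_0 .
\end{gathered}
\end{equation}

\paragraph{Scores} Let $\vy(t)$ be a primitive of $\vg+\bm e$, where $\bm e=\bm 0$ in continuous time. In discrete time, fix a smooth probability density $\rho_\eta$ with compact support in $(0,\eta)$. For $s\in\eta\mathbb N$ and $t\in[s,s+\eta]$, put
\[
\bm e(t)=\rho_\eta(t-s)\int_s^{s+\eta}(\vg(s)-\vg(\tau))\,d\tau,
\]
so that $\vy(s+\eta)=\vy(s)+\eta\vg(s)$. In both cases, $\ftrl$ follows the curve as soon as $\nabla h(\vx(t))=\vy(t)$. So the gradient of $h-R$ along the curve should be the \emph{residual}
\[
\vn(t)\defeq\vy(t)-\nabla R(\vx(t)).
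\]

\begin{lemma}[The residual]\label{lem:size}
The constant of integration in $y_w$ can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] $n_w=(1+o(1))t^{-2\delta}$, $\dot n_w=O(t^{-1-2\delta})$, and $\dot n_k=g_k+O(t^{-0.9})$ for $1\le k\le16$.
\item[(b)] For $j=1,2$, primitives of $a_j$ are $O(t^{0.66})$ and primitives of $b_j$ are $O(t^{0.16})$.
\item[(c)] The orders of $\xi_k$ and $-n_k$ are given below. The implied constants do not depend on $\lambda$ or $\eta$, although the time from which they apply may.
\[
\begin{array}{c|cccccc}
&\alpha_l&d&z_j&\beta_l&c&p_j\\\hline
\rule{0pt}{2.6ex}\xi_k\asymp&t^{-1/4}&t^{-1/4-\delta}&t^{-1/2}&t^{-3/4}&t^{-3/4-\delta}&t^{-2}\\
-n_k\asymp&t^{1/4-\delta}&t^{1/4}&t^{0.49}&t^{3/4-\delta}&t^{3/4}&t
\end{array}
\]
\item[(d)] $J(t)\defeq\int_t^\infty\langle\dot\vn(\tau),\vx(\tau)\rangle\,d\tau=-(\kappa+o(1))t^{-\delta}$, where $\kappa=4K'/\delta$.
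\end{enumerate}
\end{lemma}

\subsection{Supporting affine functions}

Define $L_t(\vx)\defeq\langle\vn(t),\vx\rangle+J(t)$. By Lemma~\ref{lem:size}, uniformly in $\vx\in\Delta$,
\begin{equation}\label{eq:L}
L_t(\vx)=-(\kappa+o(1))t^{-\delta}-\sum_k|n_k(t)|\,\xi_k,\qquad\text{and}\qquad -L_t(\vx(t))\asymp t^{-\delta}.
\end{equation}
The next lemma is the heart of the construction. It shows that the residuals are subgradients of a single convex function.

\begin{lemma}[Support]\label{lem:support}
There is $T_0$ such that, for every $s\ge T_0$, the function $t\mapsto L_t(\vx(s))$ on $[T_0,\infty)$ has a unique maximum at $t=s$, and its second derivative there is negative.
\end{lemma}

\section{Main result: from the curve to FTRL}\label{sec:main}

We now prove Theorem~\ref{thm:main}.

\paragraph{Ordering the actions} By Lemma~\ref{lem:size}(c), $\xi_{k+1}\lesssim\xi_k$ and $|n_k|\lesssim|n_{k+1}|$, with constants independent of $\lambda$ and $\eta$. We can therefore fix $\lambda$ so small that, for all large $t$, both $(x_1(t),\dots,x_{18}(t))$ and the vector \eqref{eq:score} have strictly decreasing entries. For the first three entries we use $x_1-x_2\ge\frac14$, $x_2\ge\frac18-o(1)$, $x_3\to0$, $0<n_w\to0$, and $n_1\to-\infty$. This choice fixes $\Phi$ on $\Delta$, independently of $\varepsilon$ and $\eta$. By the rearrangement inequality, for all large $s$ and $t$,
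\begin{equation}\label{eq:perm}
L_t(\pi\vx(s))<L_t(\vx(s))\qquad\text{for every permutation }\pi\ne\mathrm{id}.
\end{equation}

\paragraph{A convex perturbation} Take $T\ge T_0$ so large that \eqref{eq:perm} holds for $s,t\ge T$, and that $L_t\le0$ on $\Delta$ and $L_t(\vx(t))>-\varepsilon/2$ for $t\ge T$. This is possible by \eqref{eq:L}. Define
\[
\phi(\vx)\defeq\max\Big\{-\frac\varepsilon2,\ \sup_{t\ge T}\max_\pi L_t(\pi\vx)\Big\}.
\]
The function $\phi$ is convex, lower semicontinuous, and permutation invariant, and $-\varepsilon/2\le\phi\le0$ on $\Delta$. Let $\cE$ be the union of the edges of $\Delta$. By \eqref{eq:L}, $\phi=0$ on $\cE$. Since this is its maximum value, lower semicontinuity makes $\phi$ continuous at every point of $\cE$.

A point of $\Delta\setminus\cE$ has at least three positive entries. So in a neighborhood of it in $\Delta$, \eqref{eq:L} gives $L_t(\pi\vx)\to-\infty$ uniformly in $\vx$ and $\pi$. Locally, only a compact range of $t$ contributes to the supremum. Hence $\phi$ is locally Lipschitz on $\Delta\setminus\cE$.

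Now let $s>T$. By Lemma~\ref{lem:support} and \eqref{eq:perm}, the maximum defining $\phi(\vx(s))$ is attained only at $(t,\pi)=(s,\mathrm{id})$, and it is nondegenerate in $t$. By compactness and the implicit function theorem, $\phi(\vx)=L_{t(\vx)}(\vx)$ near $\vx(s)$, where the critical point $t(\vx)$ depends smoothly on $\vx$. Thus $\phi$ is smooth near $\vx(s)$, and $\nabla\phi(\vx(s))=\vn(s)$.

\paragraph{Smoothing} Fix $T_1>T$, a multiple of $\eta$ in discrete time, and let $\Gamma$ be the set of all points $\pi\vx(s)$ with $s\ge T_1$. It lies in the relative interior of $\Delta$, and $\Gamma\cup\cE$ is closed.

\begin{lemma}\label{lem:smooth}
There is a continuous, permutation-invariant function $\widetilde\phi$ on $\Delta$ that vanishes on $\cE$ and is $C^\infty$ on $\Delta\setminus\cE$, such that $|\widetilde\phi-\phi|\le\varepsilon/2$, $\nabla\widetilde\phi=\nabla\phi$ on $\Gamma$, and $\widetilde\phi+\frac14\|\cdot\|^2$ is convex. Here $\|\cdot\|$ is the norm of $\R^{18}$.
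\end{lemma}

Let $h\defeq R+\widetilde\phi$. Since $R$ is $1$-strongly convex, $h$ satisfies part (i) of Theorem~\ref{thm:main}. For $t\ge T_1$ we have $\nabla h(\vx(t))=\vy(t)$, so $\vx(t)=Q(\vy(t))$. Therefore $t\mapsto\vx(T_1+t)$ is the trajectory of $\ftrl$ on $\Phi$ from $\vy_0=\vy(T_1)$.

\paragraph{The gap} Increasing $p_j$ by $\frac1{10}$, with $w$ and the other $\xi_k$ fixed, lowers $x_1$ and $x_2$ by at most $\frac1{20}$. This move is feasible at $\vx(t)$ if $T$ is large. Since $|w(t)|\le1$,
\[
\gap(\vx(t))\ge\frac1{10}\max_jq_j(w)=\frac1{10}\Big(\frac1{10}+|w|-w^2\Big)\ge\frac1{100}.
\]

\paragraph{The game} Homogenize $\Phi$ using $\sum_kx_k=1$, and polarize. This gives a symmetric trilinear form $U$ on $\R^{18}$ with $U(\vx,\vx,\vx)=3\Phi(\vx)$ on $\Delta$. Consider the three-player game with common payoff $U$. Differentiating,
\[
U(\vx'-\vx,\vx,\vx)=\langle\nabla\Phi(\vx),\vx'-\vx\rangle\qquad(\vx,\vx'\in\Delta).
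\]
So at the profile $(\vx,\vx,\vx)$ each player's payoff vector is $\nabla\Phi(\vx)$, up to a multiple of the all-ones vector, which does not affect $Q$. By uniqueness of trajectories, three players who run $\ftrl$ with $h$ from $\vy_0$ all follow $\vx(T_1+t)$. Each has best-response gain $\gap(\vx(T_1+t))\ge\frac1{100}$. This proves Theorem~\ref{thm:main}.\qed

\section{Quadratic objectives}

For quadratic objectives, convergence depends on the feasible set.

\subsection{Convergence on polytopes}

When $\Phi$ is quadratic, the cumulative gradient is determined by the cumulative play. On a polytope, this lets us use the following inequality, which is in the spirit of the error bound of \citet{Hoffman}.

\begin{lemma}\label{lem:poly}
For every symmetric matrix $M$ there is a constant $C$ such that, for all vectors $\bm s$ and $\bm b$ with $\bm s\ge\bm0$ and $M\bm s\ge\bm b$,
\[
\bm s^\top M\bm s\ge2\bm b^\top\bm s-C\|\bm b\|^2 .
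\]
\end{lemma}

Let $E(t)$ be the distance of $\Phi(\vx(t))$ from its limit. We apply the lemma with $\bm s$ the cumulative play and $\bm b$ a truncation of the cumulative losses of the vertices, and obtain $E(t)=o(1/t)$. It follows that $\vx(t)$ is asymptotic to its own time average, and the KKT gap vanishes. The full proof of Theorem~\ref{thm:two} is in Appendix~\ref{app:two}. By comparison, the curve of Section~\ref{sec:curve} has $E(t)\asymp1/t$.

\subsection{Nonconvergence on a curved set}\label{sec:euclid}

Write points of $\R^6$ as $(w,v,u,z)\in\mathbb C^2\times\R^2$, and let
\[
\Phi=\re(w\bar v)+u^2-z,\qquad\text{so that}\qquad\nabla\Phi=(v,w,2u,-1).
\]
With $A=-1+3i$, let $\cX$ be the convex hull of the points
\[
P(r,\zeta)=(\zeta,\,Ar^2\zeta,\,4r,\,30r^2)\quad\text{and}\quad P^*(\zeta)=(0,\,10\zeta,\,0,\,9),\qquad r\in[0,1],\ |\zeta|=1 .
\]
This set is compact and semialgebraic. At $P=P(r,\zeta)$ we have $\langle\nabla\Phi(P),P\rangle=(-2+32-30)r^2=0$ and $\langle\nabla\Phi(P),P^*(\zeta)\rangle=1$. So every point $P(r,\zeta)$ has KKT gap at least $1$.

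\begin{lemma}\label{lem:spiral}
There is a nonempty open set of initial scores from which Euclidean $\ftrl$ stays on the surface $\{P(r,\zeta)\}$ for all $t\ge0$.
\end{lemma}

The proof is in Appendix~\ref{app:spiral}. Pick $\vy_0$ in this open set, and replace $\cX$ by $\cX-\vy_0$ and $\Phi$ by $\Phi(\cdot+\vy_0)$. Euclidean projection commutes with translation, so all trajectories and initial scores are shifted by $-\vy_0$. This proves Theorem~\ref{thm:euclid}.

\section{Conclusions}

Strong convexity, smoothness, and symmetry of the regularizer do not make $\ftrl$ converge in finite potential games with three players. With two players, continuity and strong convexity suffice. Two questions remain. Our regularizer is not separable, and we do not know whether every separable regularizer, with no tameness assumption, leads to the set of Nash equilibria. Also, Theorem~\ref{thm:main} concerns one initialization, and we do not know whether failure in a finite game can occur on an open set of initializations, as it does in Theorem~\ref{thm:euclid}.

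\appendix

\section{Omitted proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
(a) Write $R=\sum_k\theta(x_k)$. Then
\[
\partial_wR=\tfrac18\big(\theta'(x_1)-\theta'(x_2)\big),\qquad\partial_{\xi_k}R=\lambda^k\big(\theta'(\lambda^k\xi_k)-\tfrac12\theta'(x_1)-\tfrac12\theta'(x_2)\big).
\]
Along the curve, $x_1$ and $x_2$ are bounded away from $0$. Hence $\partial_wR-R_0'(w)$ has time derivative $O(\sigma|\dot w|+|\dot\sigma|)=O(t^{-1.15})$. Since $0<\theta''(x)\le1/x$ and $\xi_k\gtrsim t^{-2}$, we have $\partial_{\xi_k}R=O(\log t)$, and by \eqref{eq:speed} its time derivative is $O(t^{-0.9})$. By \eqref{eq:grad}, $\dot g_w=O(t^{-1.99})$ and $\dot g_k=O(1/t)$, so $e_w=O(t^{-1.99})$ and $e_k=O(1/t)$. Thus
\begin{equation}\label{eq:nk}
\dot n_k=g_k+O(t^{-0.9}),\qquad n_k=\int^tg_k+O(\log t).
\end{equation}
Also $g_w=\dot Y(t)+O(t^{-1.01})$, because $\ddot Y=O(t^{-2})$ and $S(t)=t+O(t^{0.99})$. Therefore $\dot n_w=-2\delta t^{-1-2\delta}+O(t^{-1.01})$. Since $2\delta<0.01$, choosing the constant so that $n_w\to0$ gives (a).

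(b) Write $a_j=F\cdot\frac{d}{dt}\exp(it^{0.1})$, where $F=-10i\,t^{0.9}\chi\sqrt{2z_jf_j(w)}$. On $I_m$, the supremum and the total variation of $F$ are $O(t_m^{0.65})$. Integration by parts bounds the integral of $a_j$ over any subinterval of $I_m$ by $O(t_m^{0.65})$. On $I_m$ the factor $z_j\asymp t_m^{-1/2}$ is constant, so the corresponding bound for $b_j$ is $O(t_m^{0.15})$. Both functions vanish outside the holding intervals, and $O(t^{0.01})$ of these intervals begin before time $t$.

(c) The first row follows from the definitions. For the second, by \eqref{eq:nk} it suffices to integrate \eqref{eq:grad}, which involves neither $\lambda$ nor $\eta$. The entries for $c$ and $d$ are immediate. By the chain rule,
\[
g_{\alpha_l}=-c+\sum_{j=1}^2\langle b_j,e^{2\pi ijl/5}\rangle,\qquad g_{\beta_l}=-d-\sum_{j=1}^2\langle a_j,e^{2\pi ijl/5}\rangle .
\]
By (b), the first terms dominate after integration, since $0.16<\frac14-\delta$ and $0.66<\frac34-\delta$. The function $-g_{z_j}\ge0$ is supported on the intervals $[t_m-2m^{98},t_m+2m^{98}]$. Its integral over the $m$th one is $\asymp m^{-50}m^{98}$, so its primitive is $\asymp t^{0.49}$. Finally,
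\[
q_j(w(t))=-\tfrac25+(-1)^j\sin(5\log t)+\tfrac12\cos(10\log t),
\]
and $t^{i\omega}$ has a primitive of modulus at most $t/|\omega|$. So $g_{p_j}$ has a primitive within $(\frac15+\frac1{20})t$ of $-\frac25t$.

(d) In $\sum_kg_k\xi_k$, the contributions $\langle b_j,a_j\rangle$ and $-\langle a_j,b_j\rangle$ cancel. The clocks contribute $-4K't^{-1-\delta}$. By (a) and \eqref{eq:speed},
\[
\langle\dot\vn,\vx\rangle=-4K't^{-1-\delta}-2\sum_jz_j^2f_j(w)(1-\chi^2)+O(t^{-1-2\delta}).
\]
The middle term has integral $O(m^{-2})$ around $t_m$, so its integral over $[t,\infty)$ is $O(t^{-0.01})$. This gives (d).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
We first treat times that are far apart. If $t\le s/\Lambda$, then \eqref{eq:L} gives $-L_t(\vx(s))\gtrsim t^{-\delta}\ge\Lambda^\delta s^{-\delta}$. If $t\ge\Lambda s$, it gives $-L_t(\vx(s))\ge|n_c(t)|\,c(s)\gtrsim\Lambda^{3/4}s^{-\delta}$. The implied constants do not depend on $\Lambda$, and $-L_s(\vx(s))\lesssim s^{-\delta}$. So we can fix $\Lambda>1$ such that $L_t(\vx(s))<L_s(\vx(s))$ in both cases, for all large $s$ and $t$.

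Now let $t/s\in[1/\Lambda,\Lambda]$ and put $u=|t-s|/s$. From here on, constants may depend on $\Lambda$. Since $\partial_tL_t(\vx)=\langle\dot\vn(t),\vx-\vx(t)\rangle$,
\[
D\defeq L_s(\vx(s))-L_t(\vx(s))=\int_s^t\langle\dot\vn(\tau),\vx(\tau)-\vx(s)\rangle\,d\tau .
\]
By Lemma~\ref{lem:size}(a), the coordinate $w$ contributes $O(s^{-2\delta}u^2)$. By the same lemma and \eqref{eq:speed}, replacing each $\dot n_k$ by $g_k$ costs $O(s^{-0.9}s^{-1.15}(t-s)^2)=O(s^{-0.05}u^2)$. We evaluate what remains in the Fourier coordinates, using \eqref{eq:grad}.
\begin{itemize}
\item Each clock is decreasing and has negative gradient. The product of its velocity and its gradient is $\asymp s^{-2-\delta}$. So it contributes $\gtrsim s^{-\delta}u^2$, whether $t>s$ or $t<s$.
\item Each $z_j$ is nonincreasing and has nonpositive gradient, so its contribution is nonnegative.
\item Each $p_j$ contributes $O(s^{-1}u^2)$.
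\item For $j=1,2$, the pair $(a_j,b_j)$ contributes
\[
G_j=\int_s^t\big(\langle a_j(\tau),b_j(s)\rangle-\langle b_j(\tau),a_j(s)\rangle\big)d\tau=\int_s^t\big(z_j(s)-z_j(\tau)\big)\langle a_j(\tau),a_j(s)\rangle\,d\tau .
\]
By the first expression and Lemma~\ref{lem:size}(b), $G_j=O(s^{0.66-0.75}+s^{0.16-0.25})=O(s^{-0.09})$. The second integrand vanishes unless $s$ and $\tau$ lie in two different holding intervals. So $G_j\ne0$ forces $u\gtrsim s^{-0.02}$. In all cases $G_j=O(s^{-0.05}u^2)$.
\end{itemize}
The clocks dominate the other terms. Hence $D\gtrsim s^{-2-\delta}(t-s)^2$ for large $s$, which proves both claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $\mathcal A$ be the affine hull of $\Delta$, with the metric of $\R^{18}$. Let $\rho$ be a smooth probability density on $\mathcal A$ with compact support in the relative interior of $\Delta$. For a smooth function $r:\mathcal A\setminus\cE\to[0,1)$ with zero set $\Gamma$, define
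\[
F_{\bm u}(\vx)=\vx+r(\vx)(\bm u-\vx),\qquad\widetilde\phi(\vx)=\int\phi(F_{\bm u}(\vx))\rho(\bm u)\,d\bm u\qquad(\vx\in\Delta\setminus\cE),
\]
and set $\widetilde\phi=0$ on $\cE$. Where $r>0$,
\[
\widetilde\phi(\vx)=r(\vx)^{-17}\int_\Delta\phi(\vx')\,\rho\Big(\vx+\frac{\vx'-\vx}{r(\vx)}\Big)d\vx',
\]
which is smooth. Near $\Gamma$, the function $\widetilde\phi$ is smooth because $\phi$ is. On $\Gamma$ we have $r=0$ and $\nabla r=0$, so $\nabla\widetilde\phi=\nabla\phi$ there.

It remains to choose $r$. Cover $\Delta\setminus\cE$ by open balls $B_i$, locally finite in $\mathcal A\setminus\cE$, such that the closure of the doubled ball $2B_i$ avoids $\cE$ and $\phi$ is $C_i$-Lipschitz on $2B_i\cap\Delta$. We require that, for all $\vx\in B_i\cap\Delta$ and $\bm u\in\Delta$,
\[
F_{\bm u}(\vx)\in2B_i,\qquad C_i\|F_{\bm u}(\vx)-\vx\|\le\min\{\varepsilon/2,\operatorname{dist}(\vx,\cE)\},\qquad C_i\|D^2F_{\bm u}(\vx)\|\le\tfrac12 .
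\]
These conditions hold if the $C^2$ norm of $r$ on each $B_i$ is small enough. To arrange this, take any smooth $r_0\ge0$ on $\mathcal A\setminus\cE$ with zero set $\Gamma$, and a locally finite partition of unity $(\varphi_l)$ on $\mathcal A\setminus\cE$ with compact supports. Then let $r=r_0\sum_l\varepsilon_l\varphi_l$ with sufficiently small $\varepsilon_l>0$.

The second condition gives $|\widetilde\phi-\phi|\le\varepsilon/2$ and continuity at $\cE$. For $\vx,\vx'\in B_i\cap\Delta$, the third condition and the convexity of $\phi$ give
\[
\phi\Big(F_{\bm u}\Big(\frac{\vx+\vx'}2\Big)\Big)\le\frac{\phi(F_{\bm u}(\vx))+\phi(F_{\bm u}(\vx'))}2+\frac1{16}\|\vx-\vx'\|^2 .
\]
So $\widetilde\phi+\frac14\|\cdot\|^2$ is locally convex on the convex set $\Delta\setminus\cE$. It is therefore convex there, and on $\Delta$ by continuity. Finally, average $\widetilde\phi$ over all permutations. This preserves the other properties, since $\phi$, $\Gamma$, and $\cE$ are invariant.
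\end{proof}

\section{Convergence for quadratic objectives on polytopes}\label{app:two}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
The polyhedron $\{\bm z\ge\bm0:M\bm z\ge\bm b\}$ contains $\bm s$ and contains no line. So $\bm s=\bm q+\bm r$, where $\bm q$ is a convex combination of its vertices, $\bm r\ge\bm0$, and $M\bm r\ge\bm0$. Each vertex solves one of the finitely many nonsingular square subsystems of $\bm z=\bm0$, $M\bm z=\bm b$. Hence $\|\bm q\|\le C'\|\bm b\|$, with $C'$ depending only on $M$. Since $\bm r^\top M\bm r\ge0$ and $\bm r^\top M\bm q\ge\bm r^\top\bm b$,
\[
\bm s^\top M\bm s\ge2\bm b^\top\bm r+\bm q^\top M\bm q=2\bm b^\top\bm s-2\bm b^\top\bm q+\bm q^\top M\bm q\ge2\bm b^\top\bm s-C\|\bm b\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Absorb $\vy_0$ into $h$ and add a constant, so that $\vy_0=\bm0$ and $0\le h\le H$. We treat both time models together. In continuous time we set $\eta=0$ and call every time an update time. In discrete time we extend $\vx$ to be constant on each interval $[k\eta,(k+1)\eta)$. There, \eqref{eq:mono} and $\eta L\le\mu$ give, at update times,
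\begin{equation}\label{eq:ascent}
\Phi(\vx(t+\eta))-\Phi(\vx(t))\ge\tfrac12\langle\nabla\Phi(\vx(t)),\vx(t+\eta)-\vx(t)\rangle\ge\frac\mu{2\eta}\|\vx(t+\eta)-\vx(t)\|^2 .
\end{equation}
So in both models $\Phi(\vx(t))$ increases to a limit $\ell$. With $E(t)=\ell-\Phi(\vx(t))$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:move}
\|\vx(t)-\vx(s)\|^2\le\frac2\mu(t-s+\eta)E(s)\qquad(s\le t).
\end{equation}

\emph{Step 1: cumulative losses.} Let $B$ be the symmetric bi-affine function with $B(\vx,\vx)=2(\ell-\Phi(\vx))$. It satisfies $B(\vp,\vx)=B(\vx,\vx)-\langle\nabla\Phi(\vx),\vp-\vx\rangle$. Put
\[
\psi_t(\vp)=\int_0^tB(\vp,\vx(\tau))\,d\tau,\qquad G(t)=2\int_0^tE(\tau)\,d\tau,\qquad\bar\vx(t)=\frac1t\int_0^t\vx(\tau)\,d\tau .
\]
At update times, $\vx(t)$ minimizes $\psi_t+h$. We claim that there is a constant $m_0$ such that $m(t)\defeq m_0+G(t)$ satisfies, for all $t$,
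\begin{equation}\label{eq:m}
m(t)\le\min_{\cX}(\psi_t+h)\le\psi_t(\vx(t))+h(\vx(t))\le m(t)+2\eta E(t).
\end{equation}
In continuous time, the minimum has derivative $B(\vx(t),\vx(t))=2E(t)$ by the envelope theorem, and the claim follows.

In discrete time, consider $(\psi_t+h)(\vx(k\eta))-\min_{\cX}(\psi_t+h)$ for $t\in[k\eta,(k+1)\eta]$. It is nonnegative, convex in $t$, and zero at the left endpoint. So it is at most its value $d_k$ at the right endpoint. By the optimality of $\vx(k\eta)$ and \eqref{eq:ascent},
\[
d_k\le\eta\langle\nabla\Phi(\vx(k\eta)),\vx(k\eta+\eta)-\vx(k\eta)\rangle\le2\eta\big(E(k\eta)-E(k\eta+\eta)\big).
\]
For $t\in[k\eta,(k+1)\eta)$, induction on $k$ gives $(\psi_t+h)(\vx(t))=\min h+G(t)-\sum_{j<k}d_j$. So \eqref{eq:m} holds with $m_0=\min h-\sum_{j\ge0}d_j$.

\emph{Step 2: a bound on $E$.} Let $\bm v_1,\dots,\bm v_N$ be the vertices of $\cX$, and let $M_{ij}=B(\bm v_i,\bm v_j)$. Fix $t>0$ and $\Lambda\ge1$. Write $\bar\vx(t)=\sum_i\lambda_i\bm v_i$ as a convex combination, and set
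\[
\bm s=t\bm\lambda,\qquad b_i=\min\{\psi_t(\bm v_i),\,m(t)+\Lambda\}.
\]
Then $(M\bm s)_i=\psi_t(\bm v_i)\ge b_i\ge m(t)-H$, so $\|\bm b\|=O(G(t)+\Lambda)$. Let $\omega$ be the modulus of continuity of $h$, and let $\omega_\Lambda=\omega(H\operatorname{diam}(\cX)/\Lambda)$. We claim that
\begin{equation}\label{eq:trunc}
\bm b^\top\bm\lambda\ge m(t)-h(\bar\vx(t))-\omega_\Lambda .
\end{equation}
Let $\vartheta$ be the total weight of the vertices with $b_i<\psi_t(\bm v_i)$. If $\vartheta\ge H/(H+\Lambda)$, then $\bm b^\top\bm\lambda\ge m(t)-H+\vartheta(H+\Lambda)\ge m(t)$. Otherwise, let $\vp$ be the weighted average of the other vertices. Then $\|\vp-\bar\vx(t)\|\le H\operatorname{diam}(\cX)/\Lambda$, and by \eqref{eq:m},
\[
\bm b^\top\bm\lambda=(1-\vartheta)\psi_t(\vp)+\vartheta(m(t)+\Lambda)\ge m(t)-h(\vp).
\]
This proves \eqref{eq:trunc}. On the other hand, the symmetry of $B$, \eqref{eq:m}, and Jensen's inequality give
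\[
\tfrac12\bm s^\top M\bm s=\tfrac12t^2B(\bar\vx(t),\bar\vx(t))=\int_0^t\psi_\tau(\vx(\tau))\,d\tau\le\int_0^tm(\tau)\,d\tau+\eta G(t)-t\,h(\bar\vx(t)).
\]
Combine this with Lemma~\ref{lem:poly} and \eqref{eq:trunc}. The terms $t\,h(\bar\vx(t))$ cancel. Since $E$ is nonincreasing, we obtain
\begin{equation}\label{eq:key}
t^2E(t)\le2\int_0^t\tau E(\tau)\,d\tau=\int_0^t(m(t)-m(\tau))\,d\tau\le t\,\omega_\Lambda+C(G(t)+\Lambda)^2,
\end{equation}
with $C$ independent of $t$ and $\Lambda$.

First take $\Lambda=1$. Since $G(t)=o(t)$, \eqref{eq:key} gives $t\dot G\le C'+G/4$ for large $t$, and hence $G(t)=O(t^{1/4})$. Now take $\Lambda=t^{1/4}$ to get
\begin{equation}\label{eq:rate}
tE(t)\le\omega_{t^{1/4}}+O(t^{-1/2})\longrightarrow0 .
\end{equation}

\emph{Step 3: the KKT gap.} By \eqref{eq:move} and \eqref{eq:rate}, for each fixed $\theta\in(0,1)$ we have $\sup_{s\in[\theta t,t]}\|\vx(s)-\vx(t)\|\to0$. Hence $\bar\vx(t)-\vx(t)\to\bm0$. At update times, $\vy(t)=t\nabla\Phi(\bar\vx(t))$, and optimality gives $\langle\vy(t),\vp-\vx(t)\rangle\le H$ for all $\vp\in\cX$. Therefore
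\[
\gap(\vx(t))\le H/t+L\operatorname{diam}(\cX)\,\|\bar\vx(t)-\vx(t)\|\longrightarrow0 .
\]

\emph{Step 4: a single limit.} Suppose $h$ is H\"older continuous. By \eqref{eq:rate}, $E$ is integrable, so $m(t)$ converges. Let $\vx(t_k)\to\vp$ along update times $t_k\to\infty$. By Step~3, $\vp$ is a KKT point, and $\Phi(\vp)=\ell$. Hence $B(\vx,\vp)=-\langle\nabla\Phi(\vp),\vx-\vp\rangle\ge0$ on $\cX$, and $\psi_t(\vp)$ is nondecreasing in $t$.

As in \citet{LA} and \citet{MS}, we track a divergence from $\vp$, namely $F(t)=\psi_t(\vp)+h(\vp)-m(t)$. It has a limit in $[0,\infty]$. By \eqref{eq:m} and strong convexity, $F(t)\ge\frac\mu2\|\vx(t)-\vp\|^2$ at update times.

Fix $K>0$. A polytope coincides with a cone near each of its points, so $\vx(t_k)+K(\vx(t_k)-\vp)\in\cX$ for large $k$. Comparing this point with the minimizer $\vx(t_k)$ gives $\psi_{t_k}(\vp)-\psi_{t_k}(\vx(t_k))\le H/K$. By \eqref{eq:m} and the continuity of $h$, $F(t_k)\le H/K+o(1)$. Since $K$ is arbitrary, $F(t)\to0$, and so $\vx(t)\to\vp$.
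\end{proof}

\section{Stability of the spiral}\label{app:spiral}

\begin{proof}[Proof of Lemma~\ref{lem:spiral}]
We use the notation of Section~\ref{sec:euclid}. Consider parameters $T>0$, $r\in(0,1)$, $|\zeta|=1$, $\varrho\in\R$, and $\Xi=\xi+i\nu\in\mathbb C$, subject to
\begin{equation}\label{eq:region}
Tr^2>2,\qquad|\varrho-4|<\tfrac12,\qquad|\Xi|^2<8.1 .
\end{equation}
Associate with them the score $\vy=P(r,\zeta)+\vn$, where
\[
\vn=\Big(\big(Tr^2(\varrho+\Xi)-1\big)\zeta,\ \ -T\,\Xi\,\zeta/\bar A,\ \ \tfrac12Tr(30+\xi),\ \ -T\Big).
\]

\emph{The projection of $\vy$ is $P(r,\zeta)$.} For $\kappa\ge0$ and $|\phi|=1$, expanding gives
\[
\frac{\langle\vn,P(r,\zeta)-P(\kappa r,\phi\zeta)\rangle}{Tr^2}=\frac12\Big(\varrho-\frac1{Tr^2}\Big)|\phi-1|^2+(30+\xi)(\kappa-1)^2+(1-\kappa^2)\re\big(\Xi(1-\bar\phi)\big).
\]
By \eqref{eq:region}, the first two terms sum to at least $\frac32|\phi-1|^2+27(\kappa-1)^2$. The absolute value of the third is at most
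\[
3|\phi-1|\big(2|\kappa-1|+(\kappa-1)^2\big)\le\tfrac32|\phi-1|^2+12(\kappa-1)^2 .
\]
So the whole expression is nonnegative. Moreover, for $|\zeta'|=1$,
\[
\langle\vn,P^*(\zeta')\rangle\le T(\sqrt{10}\,|\Xi|-9)<0<Tr^2(\varrho+30+2\xi)-1=\langle\vn,P(r,\zeta)\rangle .
\]
Thus $\vn$ is normal to $\cX$ at $P(r,\zeta)$, as claimed. In particular, $\vy$ determines $r$ and $\zeta$, and then $\vn$ determines $T$, $\Xi$, and $\varrho$. The map from the six real parameters to $\vy$ is continuous and injective, so it is open by invariance of domain.

\emph{The dynamics in these parameters.} Change time by $dt=T\,ds$, and write $'$ for $d/ds$. Put $k=T'/T$, $g=r'/r$, $i\omega=\zeta'/\zeta$, and $\epsilon=1/T$. The four components of $\dot\vy=\nabla\Phi(P(r,\zeta))$ become
\begin{equation}\label{eq:system}
\begin{aligned}
(k+2g+i\omega)(\varrho+\Xi)+\varrho'+\Xi'&=-1+3i,\\
(k+i\omega)\Xi+\Xi'-10\epsilon r^2(2g+i\omega)&=1+3i,\\
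(k+g)(30+\xi)+\xi'+8\epsilon g&=16,\\
k-60\epsilon r^2g&=1 .
\end{aligned}
\end{equation}
These are six real linear equations for $(k,g,\omega,\varrho',\xi',\nu')$. At the point $(\varrho,\Xi,\epsilon,r)=(4,2+2i,0,0)$ they are solved by
\[
k=1,\qquad g=-\tfrac12,\qquad\omega=\tfrac12,\qquad\varrho'=\Xi'=0 .
\]
The system is nonsingular at this point. Indeed, the homogeneous equations give $k=0$, $\Xi'=-i\omega\Xi$, $32g+2\omega=0$, and $g+\omega=0$, which force all unknowns to vanish. Together with $\epsilon'=-k\epsilon$ and $r'=gr$, \eqref{eq:system} therefore defines a smooth autonomous equation for $(\varrho,\xi,\nu,\epsilon,r)$ near this point, which is an equilibrium.

\emph{Linearization.} The Jacobian is block triangular, and the variables $\epsilon$ and $r$ give the eigenvalues $-1$ and $-\frac12$. For the other block set $\epsilon=r=0$, and let hats denote first-order deviations from equilibrium. Then \eqref{eq:system} gives
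\begin{gather*}
\hat\varrho'=\hat\xi-12\hat g,\qquad\hat\xi'=-\hat\xi+\tfrac12\hat\nu+2\hat\omega,\qquad\hat\nu'=-\tfrac12\hat\xi-\hat\nu-2\hat\omega,\\
4\hat g+4\hat\omega+\tfrac12\hat\varrho=\hat\nu,\qquad32\hat g+\tfrac12\hat\xi+\hat\xi'=0 .
\end{gather*}
Hence $\hat g=(\hat\varrho+2\hat\xi-4\hat\nu)/120$, and the block is
\[
\frac1{30}\begin{pmatrix}-3&24&12\\-8&-31&32\\8&-14&-47\end{pmatrix}.
\]
Its characteristic polynomial is proportional to $120X^3+324X^2+298X+19$. The coefficients are positive and $324\cdot298>120\cdot19$, so all roots have negative real part by the Routh-Hurwitz criterion. The equilibrium is exponentially stable.

\emph{Conclusion.} Start sufficiently close to the equilibrium, with $\epsilon,r>0$, $r^2>4\epsilon$, and any $\zeta$. These conditions describe a nonempty open set of parameters. The solution stays close to the equilibrium and converges to it exponentially in $s$, with $\epsilon,r>0$ throughout. The derivative $(\log Tr^2)'=k+2g$ vanishes at the equilibrium, so $\int_0^\infty|k+2g|\,ds<\log2$ if we start close enough. Thus \eqref{eq:region} holds for all $s\ge0$. Also $t=\int T\,ds\to\infty$. The corresponding score $\vy(t)$ is therefore the $\ftrl$ trajectory for all $t\ge0$, and its projection is $P(r,\zeta)$. The initial scores obtained in this way form a nonempty open set.
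\end{proof}

\end{document}
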